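\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\wo{\mathring W^1_p}
\def\dist{\mathop{\rm dist}\nolimits}
\def\div{\mathop{\rm div}\nolimits}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\normalsize\bf Multiplicity of positive solutions concentrating on spheres of any dimension\\ for the Dirichlet problem with $p$-Laplacian in a spherical layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $n\ge3$, $1<p<q<\infty$ and $\Omega_R=\{x\in\R^n: R-1<|x|<R+1\}$. This paper gives lower bounds for the number $\mathcal N(R)$ of weak solutions of
\begin{equation}
-\Delta_p u=u^{q-1}\ \mbox{ in }\Omega_R,\qquad u>0\ \mbox{ in }\Omega_R,\qquad u=0\ \mbox{ on }\partial\Omega_R,
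\tag{1}\label{P}
\end{equation}
counted up to orthogonal transformations. Here $\Delta_pu=\div(|\nabla u|^{p-2}\nabla u)$. We write $p_N^*=Np/(N-p)$ if $p<N$, and $p_N^*=\infty$ otherwise.

For $q<p_n^*$ it is known that $\mathcal N(R)\to\infty$ as $R\to\infty$. This is due to Coffman \cite{Co} (in the plane), Li \cite{Li} and Byeon \cite{By} for $p=2$, and to Nazarov \cite{Na} and Kolonitskii \cite{Ko1} for general $p$. In \cite{Ko2} Kolonitskii reached $q<p^*_{n-1}$ for $n=4$ and $n\ge6$, by means of solutions concentrating on curves. For $p\ne2$ we know of no result in a wider range. For $p=2$, Byeon, Kim and Pistoia \cite{BKP} proved that $\mathcal N(R)\to\infty$ for all $q>2$. Their solutions concentrate on clusters of $(n-2)$-dimensional spheres. They are found by Lyapunov--Schmidt reduction, which rests on a nondegeneracy property that is not available for $p\ne2$. The method of invariant cones \cite{BCNW,CM} also treats supercritical exponents for $p=2$, but the number of solutions it gives is bounded in terms of $n$.

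We prove that for all $n\ge3$, all $p>1$ and large $R$
\begin{equation}
\mathcal N(R)\ \ge\ c\cdot
\begin{cases}
(R/\ln R)^{2/3},& \mbox{if } q<p_2^*,\\
R/\ln R,& \mbox{if } q<p_3^*,\\
(R/\ln R)^{n-1},& \mbox{if } q<p_n^*.
\end{cases}
\tag{2}\label{main}
\end{equation}
Thus the bound $p^*_{n-1}$ of \cite{Ko2} is replaced by $p_2^*$, and the dimensions $3$ and $5$ are included. {\it For $p\ge2$ every $q>p$ is covered.} To our knowledge the rates in \eqref{main} are new also for $p=2$. For each $m=1,\dots,n-2$ and $q<p^*_{n-m}$ we obtain solutions concentrating on $m$-dimensional spheres, and we show that this range of $q$ is exact for such concentration. We do not claim that the rates are optimal. The behaviour of $\mathcal N(R)$ for $p<2$, $q\ge 2p/(2-p)$ is left open.

As in \cite{BKP}, we place many humps near the largest orbit of one fixed group. The solutions, however, come from a minimax argument and are distinguished by their energy. Neither uniqueness nor nondegeneracy for the limit problem is used. Several tools are borrowed. The truncation of the nonlinearity is that of del Pino and Felmer \cite{dPF}. Families of humps with variable heights and centers go back to Bahri and Coron \cite{BC}. Constraints on local centers of mass appear in \cite{BT,CPS} and, for the $p$-Laplacian, in the work of Wang and Zhang \cite{WZ} on a Neumann problem, where the number of peaks is fixed and the ground state is unique. Differentiation of a minimax level in a parameter is due to Struwe \cite{St}, see also \cite{Je}; here the parameter is the place where the truncation begins. A count with a similar logarithmic loss was obtained for a semilinear Neumann problem in \cite{LNW}.
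\medskip

Section 1 collects auxiliary facts. In Section 2 we reduce the dimension and prove a weighted inequality with an exponentially small error. Section 3 sets up the minimax problem. Solutions are constructed in Section 4, and Section 5 shows that the exponent $p^*_{n-m}$ is sharp.

The following notation is used throughout. We fix $m\in\{0,\dots,n-2\}$ and put
$$
d=n-1-m,\qquad \theta=\frac1p-\frac1q,\qquad
\kappa=\begin{cases} n-1,& m=0,\\ 1,& 1\le m\le n-3,\\ 2/3,& m=n-2.\end{cases}
$$
In Sections 2--4 we assume $q<p^*_{d+1}=p^*_{n-m}$. We fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The letters $C$, $c$ denote positive constants depending only on $n,m,p,q$. The radius $R$ is always large.

\section{Auxiliary lemmas and definitions}

We begin with three known results. The first is the local estimate given by Moser iteration.

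\begin{proposition}[\cite{Se,Tr}]\label{moser}
Let $\mathcal D\subset\R^N$ be a smooth domain and $B'\subset B$ concentric balls of radii $1/8$ and $1/4$. Let $0\le v\in W^1_p(\mathcal D\cap B)$ vanish on $\partial\mathcal D\cap B$ and satisfy
$-\div(w|\nabla v|^{p-2}\nabla v)=bv^{p-1}$, where $0<w_0\le w\le w_1$ and $b\in L_{p_1}(\mathcal D\cap B)$, $p_1>\max\{1,N/p\}$. Then $\sup_{\mathcal D\cap B'}v\le C'\|v\|_{L_p(\mathcal D\cap B)}$, where $C'$ depends only on $N,p,p_1,w_0,w_1$ and an upper bound for $\|b\|_{L_{p_1}}$.
\end{proposition}

\begin{proposition}[\cite{Lie,Va}]\label{reg}
If $u\in\wo(\Omega_R)$ and $|u|+|\Delta_pu|\le E$, then $u\in C^{1,\vartheta}(\overline{\Omega_R})$, where $\vartheta>0$ and the bound for the norm depend only on $n,p,E$. A nonnegative $p$-superharmonic function $u\not\equiv0$ which is $C^1$ in the closure of a smooth domain is positive in that domain, and $\nabla u\neq0$ at the boundary points where $u=0$.
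\end{proposition}

\begin{proposition}[Pucci--Serrin identity, \cite{DMS}]\label{poh}
Let $u\in C^1(\overline{\Omega_R})$ vanish on $\partial\Omega_R$, and let $-\Delta_pu=g\in C(\overline{\Omega_R})$. Then for every field $Y\in C^1(\overline{\Omega_R};\R^n)$
$$
\int\limits_{\Omega_R}\Big(\frac{|\nabla u|^p}p\div Y-|\nabla u|^{p-2}(DY\,\nabla u,\nabla u)+g\,Y\cdot\nabla u\Big)dx
=-\frac{p-1}p\int\limits_{\partial\Omega_R}|\nabla u|^p\,Y\cdot{\bf n},
$$
where ${\bf n}$ is the outer normal.
\end{proposition}

The next lemma is a form of Struwe's monotonicity argument. Let $X$ be a Banach space, $Q$ a compact metric space, $Q_0\subset Q$ a closed set and $\gamma_0\in C(Q,X)$. Put $\Gamma=\{\gamma\in C(Q,X):\gamma=\gamma_0\mbox{ on }Q_0\}$.

\begin{lemma}\label{mono}
Let the functionals $I_\tau\in C^1(X)$, $\tau_0\le\tau\le\tau_1$, satisfy the Palais--Smale condition, and let $P_\tau(u)=-\partial_\tau I_\tau(u)$ be nonnegative and continuous in $(\tau,u)$. Suppose that
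$$
\mathfrak c(\tau):=\inf_{\gamma\in\Gamma}\max_QI_\tau\circ\gamma>\max_{Q_0}I_\tau\circ\gamma_0\quad\mbox{for all }\tau,\qquad
\mathfrak c(\tau_0)-\mathfrak c(\tau_1)<\beta(\tau_1-\tau_0).
$$
Then there are $\tau$ and $u$ such that $I'_\tau(u)=0$, $I_\tau(u)=\mathfrak c(\tau)$ and $P_\tau(u)\le\beta$.
\end{lemma}

\begin{proof}
The function $\mathfrak c$ is nonincreasing, so $-\mathfrak c'(\tau)<\beta$ at some interior point $\tau$. For small $h>0$ choose $\gamma_h\in\Gamma$ with
$$
I_\tau\circ\gamma_h\le I_{\tau-h}\circ\gamma_h\le\mathfrak c(\tau)+\beta h,
$$
and let $S_h=\{v\in\gamma_h(Q):I_\tau(v)\ge\mathfrak c(\tau)\}$. There is $u_h$ such that
$$
|I_\tau(u_h)-\mathfrak c(\tau)|\le2\beta h,\qquad \dist(u_h,S_h)\le2\sqrt h,\qquad\|I_\tau'(u_h)\|<8\beta\sqrt h .
$$
Indeed, otherwise the deformation lemma \cite[Lemma 2.3]{Wi} gives a continuous map of $X$ which does not increase $I_\tau$, fixes $\{I_\tau<\mathfrak c(\tau)-2\beta h\}$ and sends $S_h$ into $\{I_\tau\le\mathfrak c(\tau)-\beta h\}$. For small $h$ its composition with $\gamma_h$ belongs to $\Gamma$ and stays below $\mathfrak c(\tau)$, which is impossible.

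Along a sequence $h\to0$ the points $u_h$ converge to a critical point $u$ at the level $\mathfrak c(\tau)$, and so do some $v_h\in S_h$. Hence $P_\tau(u)=\lim h^{-1}\big(I_{\tau-h}(v_h)-I_\tau(v_h)\big)\le\beta$.
\end{proof}

\section{Profiles. Separation of humps}

Write $x=(y,z)\in\R^d\times\R^{m+1}$, and let $\mathcal O(m+1)$ act on $z$. We identify an invariant function on $\Omega_R$ with its {\bf profile}, the function of $\xi=(y,s)$, $s=\pm|z|$. It is even in $s$ and is defined in the layer
$$\omega=\{\xi\in\R^{d+1}:R-1<|\xi|<R+1\}.$$
An asterisk on a point or a set denotes the reflection $s\mapsto-s$.

Let $\Sigma=\{|\xi|=R\}$, with the geodesic distance, and let $B(\xi,r)\subset\Sigma$ be the open cap with center $\xi$ and radius $r$. Sets and functions on $\Sigma$ are extended to $\omega$ along the rays from the origin, with no change of notation. Such functions are called {\bf angular}. Let $t(\xi)$ be the distance from $\xi\in\Sigma$ to the nearer of the poles $(0,\pm R)$, and put
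$$
W=\cos^m(t/R),\qquad d\mu=(|\xi|/R)^m\,d\xi .
$$
Integrals with no indicated domain are taken over $\omega$. For invariant $f$ we have
\begin{equation}\label{measure}
\int_{\Omega_R}f\,dx=\tfrac12|\mathbb S^m|R^m\int fW\,d\mu\qquad(|\mathbb S^0|=2).
\end{equation}
Let $X$ be the space of invariant functions in $\wo(\Omega_R)$, with the norm $\|u\|^p=\int|\nabla u|^pWd\mu$.

The Friedrichs inequality on radial segments and Young's inequality give, for angular $\alpha\ge0$ and $u$ vanishing on $\partial\omega$,
\begin{equation}\label{fr}
\int\alpha|u|^pd\mu\le C_F\int\alpha|\nabla u|^pd\mu,\qquad
\int\alpha|u||\nabla u|^{p-1}d\mu\le C\int\alpha|\nabla u|^pd\mu,
\end{equation}
where $C_F=C_F(n,p)$. If $\zeta\ge0$ is angular and Lipschitz, then $|\nabla\zeta|$ is comparable to an angular function. So \eqref{fr} and the inequality $|A+B|^p\le|A|^p+C(|A|^{p-1}|B|+|B|^p)$ yield
\begin{equation}\label{prod}
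\int\alpha|\nabla(\zeta u)|^pd\mu\le\int\alpha\big(\zeta^p+C\zeta^{p-1}|\nabla\zeta|+C|\nabla\zeta|^p\big)|\nabla u|^pd\mu .
\end{equation}

For $1\le\ell\le\sqrt R$ let $M=M(R,\ell)$ be the largest number such that
\begin{equation}\label{sob}
M^{1-p/q}\Big(\int|v|^qd\mu\Big)^{p/q}\le\int|\nabla v|^pd\mu\qquad\mbox{for all } v\in\wo(B(\eta,\ell)).
\end{equation}
It does not depend on $\eta\in\Sigma$. As $R\to\infty$, the part of $\omega$ over $B(\eta,\ell)$ is $(1+o(1))$-bi-Lipschitz to a cylinder of radius $\ell$ in the slab $\Pi=\R^d\times(-1,1)$, and the density of $\mu$ tends to $1$. Hence, as $R,\ell\to\infty$, the number $M$ tends to the corresponding constant $M_\infty\in(0,\infty)$ for $\wo(\Pi)$.

Since $q<p^*_{d+1}$, equality in \eqref{sob} is attained at a function $U_\eta\ge0$, which we call a {\bf hump}. We extend it by zero and normalize it by
$$
\int U_\eta^q\,d\mu=\int|\nabla U_\eta|^pd\mu=M .
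$$
The density of $\mu$ depends only on $|\xi|$. So by spherical symmetrization \cite{Ka} we may assume that $U_\eta(\xi)$ depends only on $|\xi|$ and the angle between $\xi$ and $\eta$, and is nonincreasing in this angle. We take all $U_\eta$ to be rotations of one function.

The next lemma is proved by localization of IMS type with an exponential cut-off. Its error does not depend on the number of places where the potential $V$ concentrates. Define $\alpha_0\in(0,1)$ by $\alpha_0^2=2^{p/q-1}$.

\begin{lemma}\label{sep}
There are $\ell_0,c_1,C>0$ such that the following holds for $\ell_0\le\ell\le\sqrt R$. Let $V\ge0$ be measurable in $\omega$ and $\nu(B)=\int_BV^{q/(q-p)}d\mu$. Let $\alpha\ge0$ be bounded and angular, and let $\alpha_1\in(0,1]$. Suppose that for every cap $B$ of radius $2\ell$
\begin{enumerate}
\item $\nu(B)\le M$;
\item $\alpha\ge\alpha_0$ on $B$ if $\nu(B)>0$;
\item $\alpha\ge\alpha_1$ on $B$ if $\nu(B)>M/2$.
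\end{enumerate}
Then for all $u\in\wo(\omega)$
$$
\alpha_1\int V|u|^pd\mu\le(1+Ce^{-c_1\ell})\int\alpha|\nabla u|^pd\mu .
$$
\end{lemma}

\begin{proof}
If $B$ is a cap of radius at most $\ell$, then H\"older's inequality and \eqref{sob} give
\begin{equation}\label{hold}
\int V|v|^pd\mu\le\big(\nu(B)/M\big)^{1-p/q}\int|\nabla v|^pd\mu,\qquad v\in\wo(B).
\end{equation}
Let $L\ge1$ be a constant, fixed below, and let $\ell\ge12L$. Call a cap $B$ of radius $L$ heavy if $\nu(B)>M/2$. Take a maximal disjoint family of heavy caps $B(\xi_j,L)$, and let $\rho$ be the distance to the set $\{\xi_j\}$. Every heavy cap lies in $\{\rho<3L\}$. By condition 1 the points $\xi_j$ are at least $2\ell$ apart, so the caps $B(\xi_j,\ell)$ are disjoint.

{\it Step 1.} Let $v\in\wo(\omega)$ vanish on $\{\rho<3L\}$. Choose angular functions $\zeta_k\ge0$, supported in caps of radius $L$ with bounded overlap, such that $\sum\zeta_k^p=1$ and $|\nabla\zeta_k|\le C/L$. If $\zeta_kv\not\equiv0$, the corresponding cap is not heavy. So \eqref{hold} and condition 2 give $\int V|\zeta_kv|^pd\mu\le\alpha_0\int\alpha|\nabla(\zeta_kv)|^pd\mu$. We sum over $k$ and use \eqref{prod}:
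\begin{equation}\label{light}
\int V|v|^pd\mu\le\alpha_2\int\alpha|\nabla v|^pd\mu,\qquad\alpha_2=\alpha_0(1+C/L).
\end{equation}
Fix $L$ so that $\alpha_2<1$. If there are no heavy caps, the lemma is proved.

{\it Step 2.} For $\sigma\in(0,1)$ put $\epsilon=e^{-\sigma\ell/4}$ and
$$
h=\min\big\{1,(e^{\sigma(\rho-\ell/2)}-\epsilon)_+\big\},\qquad
(\phi,\psi)=\frac{(1-h,\,h)}{\big((1-h)^p+h^p\big)^{1/p}} .
$$
Then $\phi^p+\psi^p=1$ and $\psi=0$ for $\rho\le\ell/4$. If $\sigma\ell\ge4$, then $\phi=0$ for $\rho\ge3\ell/4$. Also
$$|\nabla\phi|+|\nabla\psi|\le C\sigma(\psi+\epsilon),\qquad \phi^{p-1}|\nabla\phi|=\psi^{p-1}|\nabla\psi|.$$
Therefore $\zeta^{p-1}|\nabla\zeta|+|\nabla\zeta|^p\le C\sigma(\psi^p+\epsilon)$ both for $\zeta=\phi$ and for $\zeta=\psi$.

We apply \eqref{hold} and conditions 1 and 3 to $\phi u$ in each cap $B(\xi_j,\ell)$, and \eqref{light} to $\psi u$. By \eqref{prod},
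\begin{align*}
\alpha_1\int V|u|^pd\mu&\le\int\alpha|\nabla(\phi u)|^pd\mu+\alpha_2\int\alpha|\nabla(\psi u)|^pd\mu\\
&\le\int\alpha\big(\phi^p+(\alpha_2+C\sigma)\psi^p+C\epsilon\big)|\nabla u|^pd\mu .
\end{align*}
It remains to fix $\sigma$ so that $\alpha_2+C\sigma\le1$.
\end{proof}

From now on $\ell=(n/c_1)\ln R$, so that $e^{-c_1\ell}=R^{-n}$ and $c\le M\le C$.

\section{Truncated functional. Linking}

Let $K$ be an integer with
\begin{equation}\label{K}
1\le K\le c_0(R/\ln R)^\kappa .
\end{equation}
The small constant $c_0\in(0,1)$ will be decreased finitely many times; the constants $C,c$ do not depend on it. Note that $\kappa\le d$, and that $\kappa(1+2/d)\le2$ for $m\ge1$. Hence
\begin{equation}\label{eps}
\varepsilon:=KR^{-n}+mK^{1+2/d}\ell^2R^{-2}\le Cc_0,\qquad K^{1/d}\ell\le Cc_0^{1/d}R .
\end{equation}

Fix $\delta\in(0,\frac1{10})$ with $(1-\delta)\cos^m5\delta\ge\alpha_0$, and then $a\in(0,1)$ with $C_Fa^{q-p}\le\delta$. For $\tau\in[2\delta R,3\delta R]$ put
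$$
\chi_\tau=\chi(t-\tau),\quad\Lambda=\{t<4\delta R\}\quad\mbox{if }m\ge1;\qquad
\chi_\tau\equiv1,\quad\Lambda=\Sigma\quad\mbox{if }m=0.
$$
Let $f(u)=\min\{u_+^{q-1},a^{q-p}u_+^{p-1}\}$, $F(u)=\int_0^uf$ and $H(u)=u_+^q/q-F(u)\ge0$. Define
$$
G=F(u)+\chi_\tau H(u),\qquad g=\partial_uG,\qquad I_\tau(u)=\int\Big(\frac{|\nabla u|^p}p-G\Big)W\,d\mu .
$$
Then $0\le g\le u_+^{q-1}$, and $g=u_+^{q-1}$ wherever $u\le a$ or $\chi_\tau=1$. Moreover,
\begin{equation}\label{AR}
G-ug/q\le\theta a^{q-p}|u|^p .
\end{equation}

The weight $W$ is bounded away from zero on $\Lambda$, so $X$ is compactly embedded in $L_q(\Lambda)$. Outside $\Lambda$ we have $0\le g\le|u|^{p-1}$. Thus $I_\tau\in C^1(X)$, and the derivative of its lower order term is compact. By \eqref{AR} and \eqref{fr},
\begin{equation}\label{coer}
I_\tau(u)-\tfrac1qI'_\tau(u)u\ge\theta(1-\delta)\|u\|^p .
\end{equation}
So Palais--Smale sequences are bounded. They have convergent subsequences by the $(S_+)$ property of $-\Delta_p$. The function
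$$
P_\tau(u)=-\partial_\tau I_\tau(u)=\int|\chi'(t-\tau)|\,H(u)\,W\,d\mu\qquad(P_\tau=0\mbox{ if }m=0)
$$
is nonnegative and continuous in $(\tau,u)$.

Put $r=8n\ell$. Choose points $b_1=(0,R),b_2,\dots,b_K\in\Sigma$ at mutual distances at least $8nr$ and with $\dist(b_i,b_1)\le CK^{1/d}\ell$. By \eqref{eps} they lie in $B(b_1,\delta R)$ if $c_0$ is small. We divide the upper half of $\Lambda$ into {\bf cells}
$$
A_i=B(b_i,r)\quad(2\le i\le K),\qquad A_1=\big(\Lambda\cap\{s>0\}\big)\setminus\bigcup_{i\ge2}A_i\ \supset B(b_1,r).
$$
Let $e_{i1},\dots,e_{id}$ be an orthonormal basis of $b_i^\perp$. For a cap $B$ of radius $r'\le R/(4n)$ we have:
\begin{equation}\label{geo}
\mbox{if $B$ meets all of $e_{i1}^\perp,\dots,e_{id}^\perp$, then $B\subset B(b_i,4nr')$ or $B\subset B(-b_i,4nr')$.}
\end{equation}
Indeed, $|\xi\cdot e_{ik}|<2r'$ for all $k$ and all $\xi\in B\cap\Sigma$, so $\xi$ is within $\pi\sqrt d\,r'$ of $b_i$ or $-b_i$.

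Define a continuous map $\Phi:X\to\R^{K(d+1)}$ by
$$
\Phi_{i0}(u)=\int_{A_i}|u|^qd\mu-M,\qquad
\Phi_{ik}(u)=\int_{A_i}{\rm sign}(\xi\cdot e_{ik})\,|u|^qd\mu\quad(1\le k\le d).
$$
Thus $\Phi(u)=0$ means that every cell has mass $M$ and that each of its $d$ hyperplanes bisects this mass.

\begin{lemma}\label{low}
If $\Phi(u)=0$, then $I_\tau(u)\ge2K\theta M-C\varepsilon$.
\end{lemma}

\begin{proof}
Let $V=|u|^{q-p}$ on $\Lambda$ and $V=0$ elsewhere, so that $\int V|u|^pd\mu=2KM$. For $m=0$ put $\alpha\equiv1$. For $m\ge1$ put $\alpha=W$ on $\Lambda$, $\alpha=(1-\delta)W$ on $\{4\delta R\le t<5\delta R\}$, and $\alpha=0$ elsewhere. Outside $\Lambda$ we have $G\le a^{q-p}|u|^p/p$. So by \eqref{fr}
\begin{equation}\label{low1}
I_\tau(u)\ge\frac1p\int\alpha|\nabla u|^pd\mu-\frac{2KM}q .
\end{equation}

We check the conditions of Lemma \ref{sep}. Let $B$ be a cap of radius $2\ell$. If $B$ lies in some $B(b_i,r)$ or $B(b_i^*,r)$, then $\nu(B)\le M$. Suppose it does not. If $B$ meets a cell $A_i$, then by \eqref{geo} it lies on one side of some $e_{ik}^\perp$, whence $\nu(B\cap A_i)\le M/2$. The same holds for $A_i^*$. Since $B$ meets at most two of the $2K$ sets $A_i,A_i^*$, condition 1 follows.

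For $m=0$ conditions 2 and 3 hold with $\alpha_1=1$. Let $m\ge1$. Condition 2 follows from the choice of $\delta$. Now $B$ cannot meet both $A_1$ and $A_1^*$, so $\nu(B)>M/2$ only if $B$ meets some $B(b_i,r)$ or $B(b_i^*,r)$. In this case $t\le CK^{1/d}\ell$ on $B$. So condition 3 holds with $\alpha_1=1-CK^{2/d}\ell^2R^{-2}$.

For $m\ge1$ we cut $u$ off inside the region $\{t>5\delta R\}$, where $\alpha=V=0$, to get a function in $\wo(\omega)$. Lemma \ref{sep} gives $\int\alpha|\nabla u|^pd\mu\ge2KM-C\varepsilon$, and we insert this in \eqref{low1}.
\end{proof}

Next we build the initial family. Let $\varphi(\lambda)=\lambda^p/p-\lambda^q/q$ and $\bar\lambda=(q/p)^{1/(q-p)}$. Then $0\le\varphi\le\theta$ on $[0,\bar\lambda]$, and $\varphi$ vanishes at both ends. Let $D\subset\Sigma$ be the closure of $B(b_1,\delta R)$ if $m\ge1$, and the closed upper hemisphere if $m=0$.

Let $Q$ be the compact space of unordered $K$-tuples of points $(\lambda_i,\eta_i)\in[0,\bar\lambda]\times D$. Let $Q_0$ consist of the tuples in which two points coincide or some point lies on the boundary of $[0,\bar\lambda]\times D$. Then $Q\setminus Q_0$ is a smooth manifold of dimension $K(d+1)$. The formula
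$$
\gamma_0=\max_{1\le i\le K}\max\{\lambda_iU_{\eta_i},\lambda_iU_{\eta_i^*}\}
$$
defines a continuous map $\gamma_0:Q\to X$. Let $\Gamma$ be the corresponding class from Section 1.

\begin{lemma}\label{up}
We have $I_\tau\circ\gamma_0\le2K\theta M+C\varepsilon$ on $Q$, and $I_\tau\circ\gamma_0\le2K\theta M-c+C\varepsilon$ on $Q_0$.
\end{lemma}

\begin{proof}
On the supports of these functions $\chi_\tau=1$. So $I_\tau$ may be replaced by the functional $J(v)=\int(|\nabla v|^p/p-|v|^q/q)Wd\mu$, defined on all of $\wo(\omega)$.

Let $0\le v\in\wo(\omega)$, $\lambda\in[0,\bar\lambda]$ and $w=\min\{v,\lambda U_\eta\}$. Then
$$
J(\max\{v,\lambda U_\eta\})-J(v)=J(\lambda U_\eta)-J(w).
$$
We have $w\in\wo(B(\eta,\ell))$ and $\int w^qd\mu=M\lambda_0^q$ for some $\lambda_0\in[0,\lambda]$. By \eqref{sob}, $\int|\nabla w|^pd\mu\ge M\lambda_0^p$. Let $W_-$ and $W_+$ be the infimum and supremum of $W$ on $B(\eta,\ell)$. As $\varphi(\lambda_0)\ge0$, we get
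$$
J(w)\ge M\big(W_-\lambda_0^p/p-W_+\lambda_0^q/q\big)\ge-C(W_+-W_-).
$$
Also $J(\lambda U_\eta)\le M\varphi(\lambda)W(\eta)+C(W_+-W_-)$. Since $|\nabla W|\le Cmt/R^2$ and $W\le1-cmt^2/R^2$, it follows that
\begin{align}
J(\max\{v,\lambda U_\eta\})-J(v)&\le M\varphi(\lambda)W(\eta)+Cm\ell\,(t(\eta)+\ell)R^{-2}\label{add1}\\
&\le\theta M-cm\,t(\eta)^2R^{-2}+Cm\ell^2R^{-2}.\label{add2}
\end{align}
Adding the $2K$ humps one at a time, we obtain the first estimate.

On $Q_0$ one of the steps costs less than $\theta M-c$. If $\lambda_i\in\{0,\bar\lambda\}$, this follows from \eqref{add1}. If $m\ge1$ and $\eta_i\in\partial D$, it follows from \eqref{add2}. In the remaining cases two of the $2K$ humps coincide, and one of them can be omitted.
\end{proof}

We take $c_0$ so small that the bound on $Q_0$ in Lemma \ref{up} is strictly below the bound in Lemma \ref{low}. In particular, $\Phi\circ\gamma_0\ne0$ on $Q_0$.

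\begin{lemma}\label{link}
For every $\gamma\in\Gamma$ the map $\Phi\circ\gamma$ has a zero.
\end{lemma}

\begin{proof}
The linear homotopy from $\Phi\circ\gamma_0$ to $\Phi\circ\gamma$ has no zeros on $Q_0$, so its zero set is compact in $(Q\setminus Q_0)\times[0,1]$. It therefore suffices to show that the degree modulo $2$ of $\Phi\circ\gamma_0$ at $0$ is one.

Consider a zero of $\Phi\circ\gamma_0$, and put $B_j=B(\eta_j,\ell)$. For $s>0$ the function $\gamma_0$ vanishes outside $\bigcup B_j$. Every cell meets some $B_j$, and no $B_j$ meets two of the cells $A_2,\dots,A_K$. If a cell $A_i$ meets only one cap $B_j$, then $B_j$ meets all $e_{ik}^\perp$. In this case $B_j\subset B(b_i,r)$ by \eqref{geo}, and $B_j$ meets no other cell.

Suppose that each of the $K$ caps meets one of $A_2,\dots,A_K$. Then one of these cells, say $A_i$, meets two caps, and the others meet one cap each. Only these two caps can meet $A_1$, and both lie in $B(b_i,2r)$. Hence $B(b_i,2r)$ meets all $e_{1k}^\perp$. This contradicts \eqref{geo}, since $\dist(b_i,\pm b_1)\ge8nr$.

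So some cap meets none of $A_2,\dots,A_K$. Then each of these cells meets exactly one cap and contains it, and only the remaining cap meets $A_1$. After renumbering, $B_i\subset B(b_i,r)$ for all $i$.

For all such configurations $\Phi_{i0}=(\lambda_i^q-1)M$, and $\Phi_{ik}$ has the sign of $\eta_i\cdot e_{ik}$. To see the latter, compare $U_{\eta_i}$ with its reflection in $e_{ik}^\perp$. On the side containing $\eta_i$ the first function is not smaller than the second. If $\eta_i\cdot e_{ik}\ne0$, they are not identical, because $\int\xi\,U_{\eta_i}^qd\mu$ is a positive multiple of $\eta_i$.

Thus $\{(1,b_i)\}_{i=1}^K$ is the only zero. Near it, each component of $\Phi\circ\gamma_0$ has the sign of the corresponding local coordinate $\lambda_i-1$ or $\eta_i\cdot e_{ik}$. So the local degree is one.
\end{proof}

\section{Construction of solutions}

By Lemmas \ref{low}--\ref{link}, for all $\tau\in[2\delta R,3\delta R]$ the minimax level satisfies $|\mathfrak c(\tau)-2K\theta M|\le C\varepsilon$ and exceeds $\max_{Q_0}I_\tau\circ\gamma_0$. Lemma \ref{mono} and \eqref{coer} provide $\tau$ and a critical point $u$ of $I_\tau$ such that
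\begin{equation}\label{crit}
|I_\tau(u)-2K\theta M|\le C\varepsilon,\qquad \|u\|^p\le CK,\qquad P_\tau(u)\le C\varepsilon/R .
\end{equation}
For small $c_0$ we have $u\not\equiv0$. Testing with $\min\{u,0\}$ gives $u\ge0$. Averaging test functions over $\mathcal O(m+1)$, we see that $-\Delta_pu=g$ in $\Omega_R$.

Let $\bar u(\xi)$ be the supremum of $u$ on the radial segment through $\xi\in\Sigma$. For $\xi\in\overline\Lambda$ we apply Proposition \ref{moser} to the profile, with $N=d+1$, $w=(|s|/R)^m$ and $0\le b\le u^{q-p}$. As $q<p^*_{d+1}$, the Sobolev inequality controls $b$ in some admissible $L_{p_1}$. Hence
\begin{equation}\label{sup1}
\bar u(\xi)^p\le C(E)\int_{B(\xi,1)}|\nabla u|^pWd\mu\qquad\mbox{if $\xi\in\overline\Lambda$ and the integral is at most $E$.}
\end{equation}
Near the other points $g\le u^{p-1}$. There Proposition \ref{moser} with $N=n$, together with \eqref{measure} and \eqref{fr}, gives
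\begin{equation}\label{sup2}
\bar u(\xi)^p\le CR^m\int_{\{t>3\delta R\}}|\nabla u|^pWd\mu\qquad\mbox{if }\xi\notin\overline\Lambda .
\end{equation}
So $u$ is bounded. By Proposition \ref{reg} it is positive and belongs to $C^1(\overline{\Omega_R})$.

If $m=0$, then $u$ already solves \eqref{P}. In the next three lemmas $m\ge1$, so that $K\le c_0R/\ln R$. Put
$$
Z=\{\xi\in\Sigma:\ t(\xi)\le4\delta R,\ \bar u(\xi)>a\},\qquad\rho=\dist(\cdot,Z).
$$
By \eqref{sup1} with $E=1$,
\begin{equation}\label{quant}
\int_{B(\xi,1)}|\nabla u|^pWd\mu\ge c\qquad\mbox{for }\xi\in Z .
\end{equation}

\begin{lemma}\label{decay}
The set $Z$ is nonempty and is covered by at most $CK$ caps of radius $2$ centered in $Z$. For some constant $c_2>0$,
\begin{equation}\label{agmon}
\int e^{c_2\rho}|\nabla u|^pWd\mu\le CK .
\end{equation}
\end{lemma}

\begin{proof}
Outside $Z$ we have $g\le a^{q-p}u^{p-1}$. If $Z$ were empty, \eqref{fr} would give $\|u\|^p\le\delta\|u\|^p$, which is false. By \eqref{quant} and \eqref{crit}, a maximal $2$-separated subset of $Z$ has at most $CK$ points. This gives the covering.

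The function $\phi=e^{c_2\rho}-1$ vanishes on $Z$, and $|\nabla\phi|\le2c_2(\phi+1)$. Testing the equation with $\phi u$ and using \eqref{fr}, we get
$$
\int\phi|\nabla u|^pWd\mu\le\delta\int\phi|\nabla u|^pWd\mu+Cc_2\int(\phi+1)|\nabla u|^pWd\mu .
$$
For small $c_2$ this implies \eqref{agmon}.
\end{proof}

The idea of the next lemma is that the weight $W$ pushes a hump far from the poles with a force of order $1/R$. Only the truncation could balance this force, and by \eqref{crit} it is too weak to do so.

\begin{lemma}\label{loc}
If $c_0$ is small, then $Z\subset\{t<\delta R\}$.
\end{lemma}

\begin{proof}
Suppose that $\xi_0=(y_0,s_0)\in Z$, $s_0>0$ and $t(\xi_0)\ge\delta R$. The values of $\dist(\cdot,\xi_0)$ on $Z$ are covered by $CK$ intervals of length $4$. So there is $T\in[1,CK\ln R]$ such that $\rho\ge(2/c_2)\ln R$ on the ring $\mathcal A=\{T\le\dist(\cdot,\xi_0)\le T+1\}$. On this ring $G\le u^p/p$. By \eqref{agmon} and \eqref{fr},
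\begin{equation}\label{ring}
\int_{\mathcal A}\big(|\nabla u|^p+G\big)Wd\mu\le CKR^{-2}.
\end{equation}
Since $K\ln R\le c_0R$, we may assume that $T+1\le\delta R/4$.

Let $\zeta=\chi(\dist(\cdot,\xi_0)-T)$ for $s>0$. We extend $\zeta$ evenly and regard it as a smooth invariant function on $\overline{\Omega_R}$. Put $e=y_0/|y_0|$. On the support of $\zeta$ we have $e\cdot y\ge\delta|x|/2$ and $|z|\ge|x|/2$. There we consider the field
$$
Y_0=\frac1R\Big(-|z|\,e,\ (e\cdot y)\frac z{|z|}\Big),\qquad \div Y_0=\frac{m\,(e\cdot y)}{R\,|z|}.
$$
It is bounded and tangent to $\partial\Omega_R$. In the variables $(y,|z|)$ it generates a rotation, so $(DY_0\,\nabla u,\nabla u)=0$. The angular function $\psi=\zeta\div Y_0$ satisfies
$$
\psi\ge c\zeta/R,\qquad|\nabla\psi|\le CR^{-2}+C|\nabla\zeta| .
$$

Apply Proposition \ref{poh} with $Y=\zeta Y_0$. We substitute $g\nabla u=\nabla[G(x,u(x))]-H(u)\nabla\chi_\tau$ and integrate by parts. The terms containing $\nabla\zeta$ are bounded by \eqref{ring}, and the term containing $\nabla\chi_\tau$ is bounded by $CP_\tau(u)$. Thus
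\begin{equation}\label{force}
\int\psi\Big(\frac{|\nabla u|^p}p-G\Big)Wd\mu\le CP_\tau(u)+CKR^{-2}.
\end{equation}
On the other hand, testing the equation with $\psi u$ and using \eqref{fr}, \eqref{crit} and \eqref{ring}, we get
$$
\int\psi\,ug\,Wd\mu\le\int\psi|\nabla u|^pWd\mu+CKR^{-2}.
$$
By \eqref{AR}, \eqref{fr} and \eqref{quant}, the left-hand side of \eqref{force} is therefore at least
$$
\theta(1-\delta)\int\psi|\nabla u|^pWd\mu-CKR^{-2}\ge cR^{-1}-CKR^{-2}.
$$
Now \eqref{crit} and \eqref{eps} give $c\le C\varepsilon+CK/R\le Cc_0$. This is false for small $c_0$.
\end{proof}

\begin{lemma}\label{sol}
The function $u$ solves \eqref{P}.
\end{lemma}

\begin{proof}
For $t\le\delta R$ we have $\chi_\tau=1$. For $\delta R\le t\le4\delta R$ we have $u\le a$ by Lemma \ref{loc}. The same lemma gives $\rho\ge2\delta R$ on $\{t>3\delta R\}$. So by \eqref{sup2} and \eqref{agmon}
\begin{equation}\label{far}
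u^p\le CKR^me^{-2c_2\delta R}\le e^{-c_2\delta R}\le a^p\qquad\mbox{for }t>4\delta R .
\end{equation}
Hence $g=u^{q-1}$ everywhere.
\end{proof}

We can now state the main results.

\begin{thm}\label{exist}
Let $n\ge3$, $0\le m\le n-2$ and $1<p<q<p^*_{n-m}$. There are $c_0,R_0>0$, depending only on $n,m,p,q$, with the following property. For every $R>R_0$ and every integer $K$ with $1\le K\le c_0(R/\ln R)^\kappa$, problem \eqref{P} has an $\mathcal O(m+1)$-invariant solution $u_K\in C^1(\overline{\Omega_R})$ such that
\begin{equation}\label{energy}
\bigg|\frac1{|\mathbb S^m|R^mM}\int_{\Omega_R}|\nabla u_K|^pdx-K\bigg|\le\frac14 .
\end{equation}
Here $M$ does not depend on $K$, and $M\to M_\infty>0$ as $R\to\infty$. If $m\ge1$, then
\begin{equation}\label{conc}
u_K(x)\le C(K)\,e^{-c\dist(x,\mathcal Z)},
\end{equation}
where $C(K)$ does not depend on $R$, and $\mathcal Z\subset\{|x|=R\}$ is a union of at most $CK$ orbits, each an $m$-dimensional sphere of radius at least $R/2$.
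\end{thm}

\begin{proof}
Let $u_K$ be the solution $u$ found above. Since $G=u^q/q$ and $g=u^{q-1}$, we have $I_\tau(u)=\theta\|u\|^p$. By \eqref{crit} and \eqref{measure}, the left-hand side of \eqref{energy} is at most $C\varepsilon$. This is below $1/4$ for small $c_0$.

Let $\mathcal Z$ consist of the orbits corresponding to the centers of the caps in Lemma \ref{decay}. Their radii are at least $R\cos\delta$, and $\dist(x,\mathcal Z)\le\rho+3$. Over $\overline\Lambda$, estimate \eqref{conc} follows from \eqref{agmon} and \eqref{sup1} with $E=CK$. Elsewhere it follows from \eqref{far}.
\end{proof}

\begin{thm}\label{mult}
Let $n\ge3$ and $1<p<q<p_2^*$; for $p\ge2$ this allows any $q>p$. Then there are $c,R_0>0$, depending only on $n,p,q$, such that the estimates \eqref{main} hold for all $R>R_0$.
\end{thm}

\begin{proof}
By \eqref{energy}, solutions with different $K$ have different energies, so they are nonequivalent. Take $m=n-2$ if $q<p_2^*$, $m=n-3$ if $q<p_3^*$, and $m=0$ if $q<p_n^*$. In these cases $\kappa=2/3$, $\kappa\ge1$ and $\kappa=n-1$ respectively.
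\end{proof}

\begin{remark}
The case $m=1$ corresponds to the range $q<p^*_{n-1}$ of \cite{Ko2}. In this range Theorem \ref{exist} gives at least $cR/\ln R$ solutions for every $n\ge4$, and at least $c(R/\ln R)^{2/3}$ for $n=3$. For fixed $K$ they concentrate on circles. We do not assert that $\mathcal Z$ has exactly $K$ components.
\end{remark}

\section{Sharpness of the exponent}

In this section $q>p$ is arbitrary.

\begin{thm}
Let $1\le m\le n-2$. Suppose that for a sequence $R\to\infty$ problem \eqref{P} has $\mathcal O(m+1)$-invariant solutions $u_R$ satisfying \eqref{conc} with constants independent of $R$, where $\mathcal Z$ consists of a bounded number of orbits of radius at least $R/2$. Then $q<p^*_{n-m}$.
\end{thm}

\begin{proof}
Testing the equation with $u_R$ and using \eqref{fr}, we get $\max u_R^{q-p}\ge1/C_F$. So a maximum point of $u_R$ lies within a bounded distance of $\mathcal Z$, and $|z|\ge R/3$ there. Move the origin of $\R^{d+1}$ to the corresponding point of $\Sigma$, and rotate so that the layers $\omega$ converge to $\Pi$. The weight $|s|^m$, divided by its value at the new origin, tends to $1$ locally uniformly.

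By Proposition \ref{reg}, a subsequence of the profiles converges locally in $C^1$, up to the boundary, to a nontrivial function $v\ge0$ with
$$-\Delta_pv=v^{q-1}\ \mbox{ in }\Pi,\qquad v=0\ \mbox{ on }\partial\Pi.$$
The set $\mathcal Z$ corresponds to boundedly many points of $\omega$, and we may assume that each of them converges or goes to infinity. Hence $v$ decays exponentially. Testing with $\zeta_T^pv$, where $\zeta_T=\chi(|\xi|/T-1)$, and letting $T\to\infty$, we get $\int_\Pi|\nabla v|^p=\int_\Pi v^q<\infty$.

Lift the field $\zeta_T\,\xi$ to an equivariant field on $\Omega_R$. For fixed $T$ this changes its divergence by $O(1/R)$. We apply Proposition \ref{poh} to $u_R$ with this field, let $R\to\infty$, and then let $T\to\infty$. As $\xi\cdot{\bf n}=1$ on $\partial\Pi$, we obtain
$$
\big((d+1)\theta-1\big)\int_\Pi v^q\,d\xi=-\frac{p-1}p\int_{\partial\Pi}|\nabla v|^p .
$$
The right-hand side is negative by Proposition \ref{reg}. Thus $(d+1)\theta<1$, that is, $q<p^*_{n-m}$.
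\end{proof}

\end{document}
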